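\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rad}{\mathfrak{r}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\charC}{charC}
\DeclareMathOperator{\opmod}{mod}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
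\numberwithin{equation}{section}

\title[Equivariant $\D$-modules in classical type]{Equivariant $\D$-modules on Vinberg representations of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=\SO_m(\C)\times\GL_n(\C)$ or $\Sp_m(\C)\times\GL_n(\C)$ act on the space of $m\times n$ matrices. For all $m$ and $n$ we give an explicit quiver with relations for the category of coherent $G$-equivariant $\D$-modules. The quiver is assembled from square grids and lines, its relations are quadratic, and every indecomposable projective is multiplicity-free. We also find the characteristic cycles of all simple objects. The case of $\SO_4(\C)$ recovers the theorems of L\H{o}rincz and Perlman on $2\times2\times n$ hypermatrices. Together with the known cases of generic, symmetric and skew-symmetric matrices, this covers every Vinberg representation attached to a node of a classical Dynkin diagram.
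\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

If a connected group acts on a smooth variety with finitely many orbits, then its equivariant coherent $\D$-modules are the representations of a finite quiver with relations \cite{Vil,LW}. Finding the quiver is a separate problem. A natural testing ground is given by the Vinberg representations, each attached to a node of a Dynkin diagram. The classical diagrams give the spaces of generic, symmetric and skew-symmetric matrices, which are treated in \cite{BG,Rai,LW}, and the two families $\SO_m\otimes\GL_n$ and $\Sp_m\otimes\GL_n$.

L\H{o}rincz and Walther \cite{LW} settled the irreducible spherical members of these families, namely $\SO_m\otimes\GL_1$, and $\Sp_m\otimes\GL_n$ with $n\leq3$ or $m\leq4$. The representation $\SO_4\otimes\GL_n$ is the space of $2\times2\times n$ hypermatrices. Its quiver was found by Perlman \cite{Per} for $n=2$, and by L\H{o}rincz and Perlman \cite[Section 4]{LP} for $n\geq3$. In all these cases one of $m,n$ is at most four. Here we determine the quiver with relations for both families, with no restriction on $m$ or $n$.

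\medskip

Let $W$ be an $m$-dimensional complex vector space with a nondegenerate bilinear form. In the \emph{orthogonal case} the form is symmetric, and we put $K=\SO(W)$ and $\delta=1$. In the \emph{symplectic case} it is skew-symmetric, and we put $K=\Sp(W)$ and $\delta=2$. Let
\[
C=\C^n,\qquad V=V_{m,n}=\Hom(C,W),\qquad G=K\times\GL(C),\qquad h=2n-m.
\]
For $X\in V$ let $X^tX$ be the pullback of the form to $C$, and set
\[
k=\dim\ker X,\qquad s=\rank X^tX,\qquad d=n-k-s,\qquad t=m-s-2d.
\]
Thus $d$ is the dimension of the radical of $\im X$. We also use
\[
e=t-k=m-n-d=s+k-h.
\]
By Witt's theorem the $G$-orbits are as follows.
\begin{itemize}
\item There is one orbit for each pair $(s,k)$ with $s,k,d,t\geq0$ and $\delta\mid s$, with one exception.
\item In the orthogonal case, the locus $s=t=0<m$ consists of two orbits $O^+$ and $O^-$.
\end{itemize}
The stabilizers are connected, except in the orthogonal case with $s,t>0$, where they have two components.

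\subsection*{Summary of results and organization}
Section \ref{sec:prelim} collects the known results that we use and describes the conormal varieties.

In Section \ref{sec:steps} we label the simple objects and arrange them in a graph $\Gamma$, which has distinguished subgraphs called sheets. Our main tool is a set of three exact functors that lower $(m,n)$ and preserve socles (Proposition \ref{prop:red}). The first is restriction to a transversal slice, the second is its Fourier conjugate, and the third comes from a partial Fourier transform. With them we compute the characteristic cycles (Proposition \ref{prop:cc}) and the composition factors of the localization at the semi-invariant (Proposition \ref{prop:semi}), and we bound the extension groups (Proposition \ref{prop:ext}).

Section \ref{sec:cat} contains the main result, Theorem \ref{thm:main}. The quiver is the double of $\Gamma$. A path of length two is zero if it is a $2$-cycle or lies on no sheet, and the remaining ones are equal whenever they have the same ends. These relations generate all others. As a consequence, the category is independent of $n$ for $n>m$, and we decide when it has finite representation type in that range (Corollary \ref{cor:stable}).

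\section{Preliminaries}\label{sec:prelim}

\subsection{Background on equivariant $\D$-modules}\label{sec:back}
We refer to \cite{HTT} and \cite[Sections 2--4]{LW} for the following. Put $S=\C[V]$. The category $\opmod_G(\D_V)$ is closed under $\D$-module subquotients. It is the module category of a basic finite-dimensional algebra $A$, with radical $\rad$ and one primitive idempotent $e_x$ for each simple object $x$. The simples correspond to the irreducible equivariant local systems on the orbits. These have order at most two, so holonomic duality fixes every simple. Hence
\[
c(x,y)=\dim e_yAe_x
\]
is symmetric. It is the multiplicity of $y$ in the injective hull of $x$, and also in its projective cover. All $\Ext$ groups are taken in $\opmod_G(\D_V)$.

The Fourier transform, combined with transposition, is an exact involution $\F$ of $\opmod_G(\D_V)$. On characteristic cycles it acts by exchanging the two factors of $T^*V=V\times V^*$.

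Let $j:U\to V$ be an open embedding. Every submodule of $M|_U$ is the restriction of a submodule of $M$. So if $M$ has simple socle (or top) $z$ and $z|_U\neq0$, then $M|_U$ has simple socle (or top) $z|_U$. In the case of the socle we also get $M\subset j_*(M|_U)$. Two consequences are used below.
\begin{enumerate}
\item[(S1)] If $M$ has simple socle $z$, and no composition factor of $M/z$ has support containing $\supp z$, then $\supp M=\supp z$.
\item[(S2)] If $\Ext^1(x,y)\neq0$ for simples $x,y$, then one support strictly contains the other.
\end{enumerate}
For (S2) one also uses that equivariant modules on a single orbit are semisimple.

\subsection{Generic, symmetric and skew-symmetric matrices}
A \emph{chain} is a block with quiver $\bullet\rightleftarrows\cdots\rightleftarrows\bullet$ whose relations are the $2$-cycles. Let $Z_r\subset V$ be the variety of matrices of rank at most $r$, and let $L_r$ be its intersection cohomology $\D$-module. We call the simples $L_r$ \emph{determinantal}. The next theorem is taken from \cite[Section 5]{LW} and \cite[Section 1]{Rai}; see also \cite{BG}.

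\begin{theorem}\label{thm:known}
\begin{enumerate}
\item The simple $\GL(W)\times\GL(C)$-equivariant $\D_V$-modules are the $L_r$. They have irreducible characteristic cycles. They form a chain if $m=n$, and the category is semisimple otherwise.
\item On skew-symmetric $p\times p$ matrices each $\GL_p$-orbit carries one simple, whose characteristic cycle is irreducible. For odd $p$ the category is semisimple. For even $p$ the simples form a chain, ordered by rank, and each occurs once in the localization at the Pfaffian.
\item On symmetric $p\times p$ matrices the simples have multiplicity-free characteristic cycles. Listing the coranks that occur gives a bijection from the simples to the subsets of $\{0,\dots,p\}$ of the form $\{d\}$ or $\{d,d+1\}$. The sets $\{d,d+1\}\cap\{0,\dots,p\}$, for $-1\leq d\leq p$, form one chain for odd $d$ and one for even $d$. These are the composition factors, each occurring once, of the localization at $\det$ and of its twist by $\det^{1/2}$, respectively. All other simples are isolated.
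\item For $p\geq3$, the conormal variety of the origin occurs in the characteristic cycle of the intersection cohomology module of the quadric cone in $\C^p$ once if $p$ is odd, and not at all if $p$ is even.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:det}
Suppose that $M\in\opmod_G(\D_V)$ has socle $L_r$, and that $M/L_r$ is nonzero and supported in $Z_{r-1}$. Then $m=n$, all composition factors of $M$ are determinantal, and $M/L_r$ has socle $L_{r-1}$.
\end{lemma}

\begin{proof}
For $U=V\setminus Z_{r-1}$ we have $M\subset j_*(L_r|_U)$. So $M$ is $\GL(W)\times\GL(C)$-equivariant, and Theorem \ref{thm:known}(1) applies.
\end{proof}

\subsection{Conormal varieties}
Identify $V^*$ with $\Hom(W,C)$. A pair $(X,Y)$ is conormal to the orbit $O$ of $X$ exactly when $YX=0$ and $XY$ is self-adjoint. For general such $Y$, the orbit of $Y^t$ is the \emph{dual orbit} of $O$. We denote its invariants $s,k$ by $s'(O),k'(O)$. Duality is an involution on the set of orbits. Put $\epsilon=1$ if the form is symplectic and $d$ is odd, and $\epsilon=0$ otherwise.

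\begin{lemma}\label{lem:conormal}
A general conormal pair has $\rank XY=d-\epsilon$, and
\[
s'=\delta\lfloor\min(k,t)/\delta\rfloor,\qquad k'=s+\max(\epsilon,k-t).
\]
In particular $s\leq k'$, $s'\leq k$ and $k+k'\geq h$. If $k+k'>h$, then $k'<s+\delta$ and $k<s'+\delta$.
\end{lemma}

\begin{proof}
The map $Y$ factors through $W/\im X\cong\C^d\oplus\C^t$. It takes values in the preimage $\C^d\oplus\C^k$ of the radical of $\im X$. Its matrix is $\left(\begin{smallmatrix}q&0\\u&v\end{smallmatrix}\right)$, where $q$ is symmetric or skew-symmetric according to the case, and $u,v$ are arbitrary. For general $Y$ we get $\rank XY=\rank q=d-\epsilon$ and $\rank Y=d-\epsilon+\min(k,t+\epsilon)$. Also $\rank YY^t=\rank vv^t$. The assertions follow.
\end{proof}

For a simple $x$, let $s(x),k(x)$ be the invariants of the open orbit in its support. Put $s'(x)=s(\F x)$ and $k'(x)=k(\F x)$. We regard $\charC(x)$ as a sum of orbits. Then $s(x),s'(x)$ are the largest values of $s,s'$ on $\charC(x)$, and $k(x),k'(x)$ are the smallest values of $k,k'$.

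\section{First steps towards the quiver of $\opmod_G(\D_V)$}\label{sec:steps}

\subsection{The simple objects}\label{sec:simples}
We begin with a single rank stratum. The comparison below was used for characteristic cycles by Timchenko \cite{Tim}.

\begin{lemma}\label{lem:stratum}
Let $p=\min(r,m-r)$. The $G$-equivariant $\D$-modules on $Z_r\setminus Z_{r-1}$ are equivalent to the $\GL_p$-equivariant $\D$-modules on symmetric, respectively skew-symmetric, $p\times p$ matrices. The equivalence respects characteristic cycles, and $d$ corresponds to the corank. If the stratum contains $O^\pm$, the assertion holds after either one of them is removed.
\end{lemma}

\begin{proof}
The map $X\mapsto\im X$ to the Grassmannian is smooth, and its fibers are $\GL(C)$-orbits with connected stabilizers. By descent it identifies the equivariant categories. Passing to orthogonal complements, we may assume $r=p$. The Grassmannian is then the quotient by $\GL_p$ of the space of injective maps $X:\C^p\to W$. On this space $X\mapsto X^tX$ is smooth and surjective. By Witt's theorem its fibers are $K$-orbits with connected stabilizers. The only exception is the zero fiber in the orthogonal case with $2p=m>0$, which consists of two such orbits. Apply descent again.
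\end{proof}

We now attach labels $P,Q,H,H',T$ to the simples. Put $\ell=h$ in the orthogonal case and $\ell=h-2$ in the symplectic case.

\smallskip
\noindent\emph{The orthogonal case.} By Lemma \ref{lem:conormal}, the map $O\mapsto(s,s')$ identifies the orbits with the points of
\[
\Omega=\{(a,b)\in\mathbb Z_{\geq0}^2:\ a+b\leq\min(m,n),\ \text{and } a+b\equiv m \bmod 2 \text{ if } a+b<h\}.
\]
The point $(0,0)$ stands for both $O^\pm$ when these exist. On $\Omega_+=\{(a,b)\in\Omega:a+b\geq h\}$ we have $(k',k)=(a,b)$. Elsewhere $k+k'=h$ and $k-k'=b-a$. For $a,b\geq0$ with $a+b\equiv m\bmod2$, define
\begin{align*}
P(a,b)&=\{(a,b)\}\cap\Omega,\\
Q(a,b)&=(\{a-1,a\}\times\{b-1,b\})\cap\Omega_+&&(a+b\geq h),\\
H(a,b)&=\{(a-1,b),(a,b)\}\cap\Omega&&(a+b>h),\\
H'(a,b)&=\{(a,b-1),(a,b)\}\cap\Omega&&(a+b>h),\\
T(a,b)&=\{(a-1,b-1),(a,b)\}\cap\Omega&&(a+b\leq h).
\end{align*}
For $a+b=h$ put $H(a,b)=H'(a,b)=T(a,b)$; there also $Q(a,b)=P(a,b)$. The nonempty sets in this list are called \emph{tiles}. A tile on the boundary of $\Omega$ may have several labels. Along $b=0$ we have $Q=H$, $H'=P$ and $T=P$, and symmetrically along $a=0$. A point $(a,b)$ with $a+b=\min(m,n)$ is the tile $H(a+1,b)=H'(a,b+1)$ if $m-n$ is odd and positive. Otherwise it is $P(a,b)$, and also $Q(a+1,b+1)$ or $T(a+1,b+1)$.

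The \emph{base} of a tile is the subset where $k$ is smallest. It consists of one point, or of two points with consecutive values of $s$. Each such set is the base of exactly one tile. In terms of the invariants of its point with largest $s$, that tile is the following.
\[
\begin{array}{c|ccc}
&e\leq0&e>0\text{ even}&e>0\text{ odd}\\\hline
\text{one point}&P(s,s')&P(s,k)&H'(s,k+1)\\
\text{two points}&T(s,s')&H(s,k)&Q(s,k+1)
\end{array}
\]
To a simple $x$ we attach the tile whose base is the part of $\charC(x)$ where $k=k(x)$. By Lemma \ref{lem:stratum} and Theorem \ref{thm:known}(3) this is a bijection, with one exception: the two simples $L^\pm$ supported on the closures of $O^\pm$ both have the tile $\{(0,0)\}$. We denote a simple by any label of its tile.

\smallskip
\noindent\emph{The symplectic case.} Each orbit carries one simple. With $(a,b)=(s,s')$, we denote it by
\begin{itemize}
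\item $T(a,b)$, if $d$ is even and $k>t$;
\item $Q(a,b)$, if $n$ is even, and either $k=t+1$, or $d$ is even and $k\leq t$;
\item $H(a,b)$ or $H'(a,b)$, if $n$ is odd and $k\leq t$, according as $d$ is even or odd;
\item $P(a,b)$ in all other cases.
\end{itemize}
Here $a,b\geq0$ are even. The label $T$ occurs for $a+b\leq\min(\ell,m)$ with $a+b\equiv m\bmod4$. For odd $n$ and $a+b=\ell$ we again put $H=H'=T$. Then $Q$ (for even $n$) and $H,H'$ (for odd $n$) occur for $\ell\leq a+b\leq\min(m,n)$.

\smallskip
In both cases the \emph{mirror image} of a label is obtained by exchanging $a$ with $b$, and $H$ with $H'$. Let $\Gamma$ be the graph without multiple edges whose vertices are the simples, and which has the following edges whenever both ends exist:
\begin{gather*}
Q(a,b)\sim Q(a+2,b),\qquad Q(a,b)\sim Q(a,b+2),\\
H(a,b)\sim H(a+2,b),\qquad H'(a,b)\sim H'(a,b+2),\\
T(a,b)\sim T(a+2,b+2),\qquad T(a,b)\sim Q(a+2,b+2)\ \text{ if } a+b=\ell-2.
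\end{gather*}
The vertices $L^\pm$ have the same labels, hence the same neighbors. The \emph{sheets} of $\Gamma$ are the full subgraphs on the following sets.
\begin{enumerate}
\item[(I)] A \emph{grid}: all $Q(a,b)$ with $a$ of fixed parity.
\item[(II)] A \emph{line}: for fixed $b$, all $H(a,b)$ and all $T(\ell-b-2j,b-2j)$ with $j\geq0$; or the mirror image of such a set.
\item[(III)] A \emph{quadrant with its tail}: for fixed $a,b$ with $a+b=\ell+2$, all $Q(a+2i,b+2j)$ with $i,j\geq0$, and all $T(a-2j,b-2j)$ with $j\geq1$.
\end{enumerate}
In the orthogonal case with $0<n\leq m$ there are two grids. They are disjoint if $n<m$ and coincide if $n=m$. As an example, for $\Sp_8\otimes\GL_6$ the graph consists of three isolated vertices and
\[
\xymatrix@R-1.2pc@C-0.5pc{
Q(0,6)\ar@{-}[d]\\
Q(0,4)\ar@{-}[d]\ar@{-}[r]&Q(2,4)\ar@{-}[d]\\
Q(0,2)\ar@{-}[r]&Q(2,2)\ar@{-}[d]\ar@{-}[r]\ar@{-}[dl]&Q(4,2)\ar@{-}[d]\\
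T(0,0)&Q(2,0)\ar@{-}[r]&Q(4,0)\ar@{-}[r]&Q(6,0).}
\]

The chains given by Lemma \ref{lem:stratum} are easy to locate in $\Gamma$. Each is a row $H(\cdot,b)$, or a row $Q(\cdot,b)$ with $a+b>\ell$, continued by its tail of vertices $T$. Either part may be empty.

\subsection{Restricting to open subsets}

\begin{prop}\label{prop:red}
There are exact functors $\rho_1$, $\rho_2=\F\rho_1\F$ and $\rho_3$ from the equivariant category of $V_{m,n}$ to those of $V_{m-\delta,n-\delta}$, $V_{m-\delta,n-\delta}$ and $V_{m-2\delta,n-\delta}$, with the following properties.
\begin{enumerate}
\item On characteristic cycles, $\rho_1$ lowers $s$ by $\delta$ and keeps $k,d,t$, while $\rho_3$ lowers $d$ by $\delta$ and keeps $s,k,t$. Multiplicities are preserved. Orbits for which an invariant becomes negative are discarded.
\item If $x$ is simple, then $\rho_ix$ is zero, simple, or $L^+\oplus L^-$. The last case occurs only for $i=1,2$.
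\item If $M$ has simple socle (or top) $x$ and $\rho_ix\neq0$, then $\rho_ix$ is the socle (or top) of $\rho_iM$.
\end{enumerate}
For $K=\SO_2$ the functor $\rho_3$ discards one of $O^\pm$, and we may choose which.
\end{prop}

\begin{proof}
Fix $C_0\subset C$ of dimension $\delta$, and let $U$ be the open set where $X^tX$ is nondegenerate on $C_0$. Send $X\in U$ to the pair formed by $X|_{C_0}$ and the orthogonal complement $C'$ of $C_0$. This maps $U$ onto a homogeneous space for the connected group $K\times\operatorname{Stab}(C_0)$. The fiber is $\Hom(C',W')$ with $W'=X(C_0)^\perp$. Its stabilizer is $\Or(W')\times\GL(C')$ or $\Sp_2\times\Sp(W')\times\GL(C')$.

Let $\rho_1$ be restriction to this fiber. It is restriction to $U$, followed by an equivalence, followed by forgetting a component group of order at most two. This gives (1) and (3). It also gives (2), because $\Or(W')$ fixes every simple except $L^\pm$. Since $\F$ commutes with $\Or(W')$, we get (2) and (3) for $\rho_2$ too.

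To define $\rho_3$, write $W=I\oplus W'\oplus I^\vee$, where $I,I^\vee$ are dual isotropic subspaces of dimension $\delta$, both orthogonal to $W'$. Write $X=(X_0,X_1,X_2)$ accordingly. Let $K'$ be the connected isometry group of $W'$, and put $G_0=\GL(I)\times K'\times\GL(C)$. Let $\mathfrak n\subset\Lie K$ be the nilradical of the stabilizer of $I^\vee$.

Apply to $M$ the Fourier transform in $X_2$ alone, as in the mixed model of the oscillator representation. Call the new variable $Y_2\in\Hom(I^\vee,C)$. The result is $G_0$-equivariant, and $\mathfrak n$ acts on it locally nilpotently. Up to signs, the elements of $\mathfrak n$ given by $\eta:I\to I^\vee$ and by $\xi:I\to W'$ act as
\begin{equation}\label{eq:n}
\operatorname{tr}(\eta X_0Y_2)\qquad\text{and}\qquad \partial_{\xi X_0}-\operatorname{tr}(\xi^tX_1Y_2),
\end{equation}
where the derivative is taken in the variable $X_1$. The first operators show that, on the support, $X_0Y_2\in I\otimes I$ is symmetric or skew-symmetric according to the case.

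Restrict to the open set $\det(X_0Y_2)\neq0$. The pairs $(X_0,Y_2)$ satisfying both conditions form one $G_0$-orbit. Fix a point of it, and put $C_0=\im Y_2$ and $C'=\ker X_0$. The stabilizer is $K_0\times K'\times\GL(C')$, with $K_0=\Or_1$ or $\Sp_2$. By Kashiwara's equivalence and homogeneity, our module corresponds to an equivariant module $N$ on the fiber
\[
\Hom(C_0,W')\oplus\Hom(C',W').
\]
Let $w$ be the coordinate on the first summand. The bilinear form $(\xi,\xi')\mapsto\operatorname{tr}(\xi^t\xi'X_0Y_2)$ is symmetric. So the second operators in \eqref{eq:n} act on $N$ as $\partial_v-\partial_v(q)$, for $v\in\Hom(C_0,W')$ and an invariant quadratic form $q(w)$. They are locally nilpotent. Kashiwara's lemma gives $N=\C[w]\exp(q)\otimes M'$, where $M'$ is their joint kernel. This is an equivariant module on $\Hom(C',W')$, and we set $\rho_3M=M'$.

Apart from the restriction to an open set, every step preserves the lattice of equivariant submodules. The group $K_0$ acts trivially on $\Hom(C',W')$. Exactness, (2) and (3) follow.

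For (1), give $X_0,Y_2$ degree $0$, their partial derivatives degree $2$, and $X_1,\partial_{X_1}$ degree $1$. This filtration differs from twice the order filtration of $\D_V$ by the weights of the one-parameter subgroup that has weight $i$ on $X_i$. Hence the two filtrations give the same characteristic cycle for $M$. In $(X_0,Y_2)$ the new filtration is the order filtration, so it is compatible with the passage to $N$. On the fiber it is the Bernstein filtration. The cycle of $N$ is therefore the product of the graph of $dq$ with the Bernstein cycle of $M'$. The latter is $\charC(M')$, because $M'$ is equivariant under scaling.

It remains to name the components. Consider the zero locus of the symbols of $\Lie G_0\oplus\mathfrak n$ over $\det(X_0Y_2)\neq0$. The same construction, applied to symbols, shows that its irreducible components have dimension $\dim V$ and correspond to the orbits $O'\subset\Hom(C',W')$. For a general pair $(X',Y')$ conormal to $O'$, the component of $O'$ is the only one through $(X_0\oplus X',Y_2\oplus Y')$. This point is conormal to the orbit of $X_0\oplus X'$, so the component is the conormal variety of that orbit. Every orbit with $d\geq\delta$ arises in this way, except one of $O^\pm$ when $K=\SO_2$.
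\end{proof}

Let $\rho$ be a composite of these functors that keeps $x$ simple at each step. By (3), it sends the injective hull of $x$ to a submodule of the injective hull of $\rho x$. Hence, for every simple $y'$,
\begin{equation}\label{eq:cartan}
\sum_{y:\ \rho y\cong y'}c(x,y)\ \leq\ c(\rho x,y').
\end{equation}

\subsection{Characteristic cycles}

\begin{prop}\label{prop:cc}
\begin{enumerate}
\item The functor $\F$ sends each label to its mirror image.
\item Let $x$ be simple, and let $O$ be an orbit with
\[
k(O)>k(x),\quad k'(O)>k'(x),\quad s(O)\leq s(x),\quad s'(O)\leq s'(x).
\]
Then $x=Q(a,b)$ and $O$ is the orbit of $P(a,b)$, for some $a,b$.
\item In the orthogonal case $\charC(x)$ is the tile of $x$, with all multiplicities one (for $L^\pm$ it is $O^\pm$). In the symplectic case $\charC(x)$ is irreducible.
\end{enumerate}
\end{prop}

\begin{proof}
Consider first the orthogonal case. We claim the following.
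\begin{itemize}
\item[($*$)] Suppose the open orbit of $\supp x$ is $(a,b)\in\Omega_+$ and has $d\geq1$. Then $(a,b+1)$ occurs in $\charC(x)$ once if $e$ is odd, and not at all if $e$ is even.
\end{itemize}
Indeed, $\rho_2^b\rho_1^a\rho_3^{d-1}x$ is a module on $V_{e+2,1}$ whose cycle contains $(0,0)$ but not $(1,0)$. For $e>0$ it is the intersection cohomology module of the quadric cone, and Theorem \ref{thm:known}(4) applies. For $e=0$ it is a sum of modules $L^\pm$, whose cycles omit the origin. This proves ($*$).

On a tile, $k'$ attains its minimum in the base. So $k'(x)$ is at most the minimum of $k'$ on the tile of $x$. Summed over all simples, both sides give $\sum_xk(x)$, because $\F$ permutes the simples and mirroring permutes the tiles. Hence equality holds for every $x$. The subset where both $k$ and $k'$ are smallest is therefore the same for $\charC(x)$ and for the tile of $x$. We call it the core of $x$. The core of $\F x$ is its mirror image.

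By the table in Section \ref{sec:simples}, the core determines the tile unless it is a point $(a,b)\in\Omega_+$ with $d\geq1$. In that case there are two tiles. They are $P(a,b)$ and $Q(a+1,b+1)$ for even $e$, and $H'(a,b+1)$ and $H(a+1,b)$ for odd $e$. Let $x$ have the first of the two. By ($*$), the base of $\F x$ has two points exactly when $e$ is odd. This proves (1) for $x$, and then for the second tile by elimination.

In (2) we have $k(O)+k'(O)>h$, so $k'(O)=s(O)$ and $k(O)=s'(O)$. Thus $k'(x)<s(O)\leq s(x)$ and $k(x)<s'(O)\leq s'(x)$. This is possible only for $x=Q(a,b)$ and $O=(a,b)$.

By the definition of the labels and by (1), $\charC(x)$ agrees with the tile where $k$ or $k'$ is smallest. By (2), the only other point to consider is $(a,b)$ for $x=Q(a,b)$. It occurs once by ($*$). This proves (3).

In the symplectic case, $\supp\F x$ contains the dual of the orbit of $x$. Both $\F$ and duality permute the orbits. Summing dimensions shows that they agree, and Lemma \ref{lem:conormal} gives (1). In (2) the same lemma gives
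\[
s(O)\leq s(x)\leq k'(x)<k'(O)\leq s(O)+1,
\]
and likewise for $s'$ and $k$. This forces the stated labels.

For (3), Lemma \ref{lem:stratum} and (2) leave only the multiplicity of $P(a,b)$ in $Q(a,b)$. The functors $\rho_i$ reduce this to $n=2$ and $a=b=0$. Then $Q(0,0)$ is supported on the quadric $X^tX=0$, and $P(0,0)=L_1$. The quadric is smooth away from the origin, so the multiplicity is zero.
\end{proof}

It follows that $\rho_1$ and $\rho_2$ act on labels by lowering $a$ and $b$, respectively, by $\delta$, and that $\rho_3$ keeps labels. The result is zero when the new label does not exist. The simples killed by $\rho_3$ (by both choices of it, for $\SO_2$) are the determinantal ones. On the other simples $\rho_3$ preserves $k$ and $k'$.

\subsection{The semi-invariant}
Grids exist exactly when $n\leq m$ and $\delta\mid n$, which we assume in this subsection. Let $f$ be the determinant of $X^tX$ in the orthogonal case, and its Pfaffian in the symplectic case. Then $\{f\neq0\}$ is the open orbit. For $\alpha\in\frac\delta2\mathbb Z$, the module $M_\alpha=S_ff^\alpha$ is equivariant. It is the injective hull of a simple with full support. In particular $M_0$ is the injective hull of $S$.

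\begin{prop}\label{prop:semi}
\begin{enumerate}
\item The composition factors of $M_\alpha$ are the vertices of one grid, each occurring once. In the orthogonal case it is the grid with $a\equiv n+1+2\alpha\bmod2$.
\item The top of $M_\alpha$ is simple, and its Fourier transform has full support.
\item For each grid, $A$ has a quotient $\bar A$ with a basis $E_{xy}\in e_x\bar Ae_y$, indexed by the pairs of vertices of the grid, such that $E_{xy}E_{yz}\in\{0,E_{xz}\}$. In particular $c(x,y)\geq1$ for any two vertices of a grid.
\end{enumerate}
\end{prop}

\begin{proof}
We deform $\alpha$ and argue as in the theory of decomposition numbers. Let $R=\C[[\tau]]$, with fraction field $\mathbb K$, and put $\mathbb M_\alpha=R\otimes S_ff^{\alpha+\tau}$. Let $G$ act on it as on $R\otimes M_\alpha$. The two actions of $\Lie G$ then differ by $\tau\chi$, where $\chi$ is the weight of $f$. The $b$-function of $f$ has no root in $\alpha+\tau+\mathbb Z$, so $\mathbb K\otimes_R\mathbb M_\alpha$ is absolutely simple.

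Choose a finite-dimensional $G$-module $F$ with $\Hom_G(F,x)\neq0$ for all simples $x$. The functor $M\mapsto(M\otimes F^*)^G$ is represented by the projective generator $\D_V\otimes_{U(\Lie G)}F$ \cite[Section 2.1]{LW}. Its algebra of endomorphisms is $\mathcal A/J$. Here $\mathcal A=(\D_V\otimes\End F^*)^G$, and $J$ consists of the invariants in the left ideal generated by the diagonal image of $\Lie G$. Thus $\mathcal A/J$ is Morita equivalent to $A$.

The $R$-module $\mathbb L=(\mathbb M_\alpha\otimes F^*)^G$ is free of finite rank. Let $\Theta\subset\End_R\mathbb L$ be the image of $R\otimes\mathcal A$. Averaging over $G$ shows that $J$ maps into $\tau\Theta$, so $\Theta/\tau\Theta$ is a quotient of $\mathcal A/J$. It also shows that $\mathbb K\otimes\mathbb L$ is absolutely simple over $\mathbb K\otimes\mathcal A$. Hence $\mathbb K\otimes\Theta=\End_{\mathbb K}(\mathbb K\otimes\mathbb L)$.

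Put $\beta=-\alpha-m\delta/2$. We claim that in the Grothendieck group
\begin{equation}\label{eq:fourier}
[\F M_\alpha]=[M_\beta]
\end{equation}
(compare \cite{Gyo}). In the simple module $\F(\mathbb K\otimes\mathbb M_\alpha)$, the generator $f^{\alpha+\tau}$ is a semi-invariant with the weight of $f^{\beta-\tau}$. By the $b$-function equation, no power of $f$ kills it. So this module embeds in its restriction to the open orbit, and must be $\mathbb K\otimes S_ff^{\beta-\tau}$. Two lattices in one finite-dimensional $\mathbb K\otimes\mathcal A$-module have reductions with the same composition factors. This gives \eqref{eq:fourier}.

(1) We use induction on $n$, the case $n=0$ being trivial. Let $\Delta$ be $[M_\alpha]$ minus the sum of the vertices of the stated grid. We have $\rho_1M_\alpha=M_\alpha$ on the smaller space. So \eqref{eq:fourier} gives $[\rho_2M_\alpha]=[M_{\alpha+\delta^2/2}]$, and $\rho_2\Delta=0$ by induction.

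The map $X\mapsto X^tX$ is smooth where $k<\delta$. On that open set, the factors listed in Theorem \ref{thm:known}(2),(3) pull back to the vertices of the grid with $k<\delta$. In the symplectic case, for example, the locus of rank $s$ has open orbit $(s,k)=(s,0)$ if $s\geq h$, and $(s,1)$ if $s=h-2$, and it is empty otherwise. Thus $\Delta$ involves only simples with $k\geq\delta$.

By \cite{Kas}, the characteristic variety of $M_\alpha$ lies in the closure of the set of pairs $(X,Y)=(X,\lambda\,d\log f)$ with $\lambda\in\C$. On this set $XY$ is a multiple of a projection of rank $n$. Hence $\rank(XY-\frac1n\operatorname{tr}XY)\leq m-n$ on the closure. So every orbit in $\charC(M_\alpha)$ has $d-\epsilon\leq m-n$, that is, $k\leq t+\epsilon$. The same holds for the vertices of the grid.

Together with $k\geq\delta$, this gives $s'\geq\delta$ on the cycle of every simple in $\Delta$. The functor $\rho_2$ is injective on the span of such simples. Therefore $\Delta=0$.

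(2) For $j\gg0$ the element $f^{\alpha-j}$ generates $M_\alpha$, and its weight has multiplicity one. So the top is simple, and it is the only factor containing this weight. The socle of $M_\beta$ contains $f^{\beta+j}$ for $j\gg0$. Its Fourier transform is a factor of $M_\alpha$ by \eqref{eq:fourier}, and it contains the weight of $f^{\alpha-j}$.

(3) Lift the images of the $e_x$ to orthogonal idempotents of $\Theta$. By (1), the lift of $e_x$ has rank one on $\mathbb L$ if $x$ is in the grid, and it is zero otherwise. Choose a generator of each nonzero $e_x\mathbb L$. Then $e_x\Theta e_y$ is free of rank one, generated by a power of $\tau$ times a matrix unit. Take for $E_{xy}$ the classes of these generators modulo $\tau\Theta$.
\end{proof}

\subsection{Extensions between simples}

\begin{prop}\label{prop:ext}
If $\Ext^1(x,y)\neq0$, then this space is one-dimensional and $x\sim y$ in $\Gamma$.
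\end{prop}

\begin{proof}
If $k(x)=k(y)$, then non-split extensions stay non-split on the rank stratum, and we apply Lemma \ref{lem:stratum}. The pair $L^\pm$ is excluded by (S2). The case $k'(x)=k'(y)$ follows by $\F$.

Suppose that both $k$ and $k'$ differ. Let $\rho$ be the smallest power of $\rho_3$ that makes one of the two modules determinantal, say $\bar x=\rho x$. Then $\bar y=\rho y$ is simple, and $\Ext^1(\bar x,\bar y)\neq0$ by Proposition \ref{prop:red}(3).

Assume first that $k(\bar y)<k(\bar x)$ and $k'(\bar y)<k'(\bar x)$. By (S2) we have $\supp\bar x\subset\supp\bar y$, and the same holds after $\F$. So $\bar x=P(a,b)$ and $\bar y=Q(a,b)$ by Proposition \ref{prop:cc}(2). In the orthogonal case, $\rho_2^b$ sends both to simples with full support, which contradicts (S2). In the symplectic case, $\rho_1$ and $\rho_2$ reduce to $n=2$ and $m\geq4$, with $\bar x=L_1$ and $\bar y$ supported on $f=0$. Away from the origin this hypersurface is smooth, and $Z_1$ has codimension $m-2\geq2$ in it. The extension splits there by Hartogs' theorem, which is again a contradiction.

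Hence Lemma \ref{lem:det} applies, possibly after $\F$. It shows that the reduced matrices are square and that $\bar x,\bar y$ are consecutive determinantal modules. A power of $\rho_1$ or $\rho_2$ takes one of them to $\F S$ or $S$ without killing the other. So $c(\bar x,\bar y)\leq1$, by \eqref{eq:cartan} and Proposition \ref{prop:semi}(1).

For square matrices each grid consists of all the determinantal modules. Since $\rho$ keeps labels, $x$ lies in a grid and has a neighbor $y_0$ in that grid with $\rho y_0=\bar y$. Now $c(x,y_0)\geq1$ by Proposition \ref{prop:semi}(3). So \eqref{eq:cartan} forces $y=y_0$ and $c(x,y)=1$.
\end{proof}

\section{The categories of equivariant $\D$-modules}\label{sec:cat}

Let $\overline\Gamma$ be the quiver obtained from $\Gamma$ by replacing each edge with two opposite arrows. Call a path $x\to y\to z$ \emph{allowed} if $x\neq z$ and the three vertices lie on a common sheet.

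\begin{theorem}\label{thm:main}
For all $m,n\geq1$, in both the orthogonal and the symplectic case, $\opmod_G(\D_V)$ is equivalent to the category of finite-dimensional representations of $\overline\Gamma$ with the following relations:
\begin{enumerate}
\item every path of length two that is not allowed is zero;
\item any two allowed paths with the same source and target are equal.
\end{enumerate}
Moreover, $c(x,y)=1$ if $x=y$ or if $x,y$ lie on a common sheet, and $c(x,y)=0$ otherwise.
\end{theorem}

By Proposition \ref{prop:ext} there is a surjection $\C\overline\Gamma\to A$. It sends an arrow to a lift of a basis vector of the corresponding part of $\rad/\rad^2$, or to zero if that part vanishes. We first establish the relations modulo $\rad^3$ and up to scalars.

\subsection{Paths of length two}
Let $x\neq z$, and let $\varphi$ be a nonzero linear form on $e_z(\rad^2/\rad^3)e_x$. It defines a map from $Ae_x/\rad^3e_x$ to the injective hull of $z$. The image has top $x$ and socle $z$. Its other factors form the nonempty set $N$ of those $y$ with $\varphi(x\to y\to z)\neq0$. We call a module with this top, socle and set of other factors a module \emph{of type} $(x,N,z)$.

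\begin{lemma}\label{lem:zero}
Every path of length two that is not allowed lies in $\rad^3$.
\end{lemma}

\begin{proof}
Given a simple $x$, apply $\rho_3$ until it is determinantal, and then apply $\rho_1,\rho_2$ for as long as it survives. In the orthogonal case this ends with $V=0$. In the symplectic case it ends with $a=b=0$ and $d\leq1$, so that $\min(k,t)\leq1$. Then either $V=0$, or $n=1$, or $m=2$, or $x$ has become the isolated vertex $P(0,0)$ for $n=2$. If $n=1$ or $m=2$, the vertex with $a=b=0$ is again isolated, unless $m=n=2$. In that last case it is $L_1$. Its injective hull embeds in the direct image of its restriction to $V\setminus\{0\}$. Transversally to the rank one orbit, this open set is a line with a torus acting by weight one, so $L_1$ occurs once by Theorem \ref{thm:known}(1) for $1\times1$ matrices. Thus \eqref{eq:cartan} and Proposition \ref{prop:ext} give $c(x,x)=1$ in all cases, and the $2$-cycles vanish.

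By the description of $\Gamma$ and of the coincidences among labels, the other paths that are not allowed are the following, up to reversal and mirror image.
\begin{enumerate}
\item[(a)] $T(a-2,b-2)\to Q(a,b)\to Q(a,b-2)$, with $a+b=\ell+2$.
\item[(b)] $H'(a,b+2)\to T(a,b)\to H(a+2,b)$, with $a+b=\ell$, and with $a\geq1$ in the orthogonal case.
\item[(c)] $Q(h,2)\to Q(h,0)\to H'(h,2)$, in the orthogonal case with $h\geq1$ and $m>n$.
\item[(d)] $H(a-1,b)\to\{(a,b)\}\to H'(a,b-1)$, in the orthogonal case with $m-n$ odd and positive, $a+b=n$ and $a,b\geq1$.
\end{enumerate}
Write the path as $x\to y\to z$. By duality and $\F$, it suffices in each case to show that $c(x,z)=0$ or that there is no module of type $(x,\{y\},z)$.

(a) Apply $\rho_3$ until $m=n$. Then $z$ is determinantal, $x$ and $y$ are supported in smaller rank, and $x$ is not determinantal. Lemma \ref{lem:det} excludes the module.

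(b) In the orthogonal case apply $\rho_2^b\rho_3^{m-n-1}$. On $V_{a+2,a+1}$ we obtain $z=S$ and $x=\{(a,1)\}$. Since $a\geq1$, this $x$ lies in no grid. So $c(x,z)=0$, by \eqref{eq:cartan} and Proposition \ref{prop:semi}(1).

In the symplectic case the three functors reduce to $(m,n)=(4,3)$. There $z=L_2$ and $x=L_1$, and $y$ is supported on the divisor $X^tX=0$ of $Z_2$. A module of type $(x,\{y\},z)$ would embed in the direct image of the structure sheaf of the open orbit of $Z_2$. Over $V\setminus\{0\}$, resolve $Z_2$ by choosing a line in $\ker X$. The complement of the open orbit in the resolution is a smooth divisor, which resolves $\supp y$. The fibers over $Z_1\setminus\{0\}$ are projective lines. Since $Z_1$ has codimension $4$ in $Z_2$ and codimension $3$ in $\supp y$, both resolutions are small. So on $V\setminus\{0\}$ the direct image has only the factors $z$ and $y$. This excludes the module. (This relation also appears in \cite{LW}.)

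(c) The functor $\rho_2\rho_3^{m-n-1}$ sends $z$ to $S=Q(h+1,0)$ on $V_{h+1,h}$. It sends $x$ to $Q(h,1)$, which lies in the other grid. So $c(x,z)=0$.

(d) The functors $\rho_1,\rho_2$ reduce to $n=2$ and odd $m$, with $z=\{(1,0)\}$ and $x=\{(0,1)\}$. Then $\rho_3z=S$ and $\rho_3x=\F S$ on $V_{m-2,1}$. For $m\geq5$ these lie in different grids, so $c(x,z)=0$. For $m=3$ we have $c(S,\F S)=1$. But then $z=Q(1,0)$ has the grid neighbor $Q(1,2)\neq x$, which $\rho_3$ also sends to $\F S$. As $c(z,Q(1,2))\geq1$, the inequality \eqref{eq:cartan} again gives $c(x,z)=0$.
\end{proof}

\begin{lemma}\label{lem:square}
Two allowed paths with the same source and target are nonzero multiples of each other modulo $\rad^3$.
\end{lemma}

\begin{proof}
Two distinct such paths lie in a grid. Let $x,z$ be their ends, and let $N_0$ be the set of common neighbors of $x$ and $z$. It suffices to show that every module of type $(x,N,z)$ with $\emptyset\neq N\subset N_0$ has $N=N_0$. Indeed, every nonzero linear form on $e_z(\rad^2/\rad^3)e_x$ is then nonzero on each of the paths.

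Suppose that $\{x,z\}=\{Q(a,b),Q(a+2,b+2)\}$, or that $\{x,z\}=\{L^+,L^-\}$ and $a=b=0$. Then $N_0=\{Q(a+2,b),Q(a,b+2)\}$. The supports of $x$ and $z$ are incomparable, and neither lies in the support of $Q(a,b+2)$; one sees this by comparing $s$ and $k$. So (S1) excludes $N=\{Q(a,b+2)\}$. Applying $\F$ excludes $N=\{Q(a+2,b)\}$.

Otherwise $\{x,z\}=\{Q(a+2,b),Q(a,b+2)\}$. The functors $\rho_i$ reduce to $a=b=0$ and $n\leq2\delta$. They keep $x,z$ simple and kill no element of $N_0$. Now $Q(2,0)$ is $S$, or is sent to $S$ by $\rho_3$, and in the latter case $Q(0,2)$ survives as well. Hence $c(x,z)\leq1$.

Let $y\in N_0$. Its only neighbors in the grid are $x$ and $z$. Neither $y$ nor $\F y$ has full support, so $y$ is neither the socle nor the top of the multiplicity-free module $M_\alpha$ of the grid. Therefore some path of length two through $y$ acts nontrivially on $M_\alpha$. It is not a $2$-cycle, so it joins $x$ and $z$. After dualizing the given module if necessary, we may assume that the path runs from $x$ to $z$. It then spans $e_zAe_x$, so it acts nontrivially on every module of type $(x,N,z)$. Thus $y\in N$.
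\end{proof}

\subsection{Longer paths}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B$ be the algebra defined by the relations of the theorem. By Lemmas \ref{lem:zero} and \ref{lem:square}, the algebra $\operatorname{gr}A=\bigoplus_i\rad^i/\rad^{i+1}$ satisfies the same relations, up to nonzero scalars in (2). We bound both algebras at once.

Consider a path in a grid that has two steps in opposite directions. Between a closest such pair, all steps point in one direction. Rows and columns of a grid have no gaps. So the relations (2) bring the two steps together and produce a $2$-cycle. The only exception is a path of length two between $L^+$ and $L^-$. Every prolongation of that path is zero, since its middle vertex can be replaced by any neighbor of $L^\pm$. All other nonzero paths in a grid are therefore monotone. Two monotone paths with the same ends are proportional by (2).

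Now consider a nonzero path that uses an edge outside the grids. By (1) it stays on a line or in a tail, or else, up to reversal, it runs along a tail to some $Q(a,b)$ with $a+b=\ell+2$ and continues in the grid. If it then left the quadrant of $Q(a,b)$, we could reroute it through $Q(a,b-2)$ or $Q(a-2,b)$, and it would vanish by (1).

So every nonzero path of positive length is a shortest path on some sheet. Two such paths with the same ends are equal or are related by (2). Hence $e_yBe_x$ and $e_yAe_x$ vanish unless $x=y$ or $x,y$ lie on a common sheet. In the latter case each is spanned by any shortest path from $x$ to $y$ on that sheet.

We next show that $c(x,z)\neq0$ whenever $x,z$ lie on a common sheet. For a grid this is Proposition \ref{prop:semi}(3). If $x,z$ lie in one of the chains of Lemma \ref{lem:stratum}, it holds already on the rank stratum. The same goes for the mirror image of a chain, by $\F$. Two cases remain. In each we choose a vertex $y$ and closed sets $Z',Z''$.
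\begin{itemize}
\item The vertex $x$ is in the tail of a sheet of type (III), and $z=Q(a+2i,b+2j)$ with $i,j\geq1$. Put $y=Q(a+2i,b)$, $Z'=\{s\leq a+2i-2\}$ and $Z''=\{k>k(y)\}$.
\item We have $x=L^+$ and $z=L^-$. Let $y$ be a common neighbor, and put $Z'=\supp x$ and $Z''=\supp z$.
\end{itemize}
We already know that $c(x,y)$ and $c(y,z)$ are nonzero. So there is a module $M'$ with top $x$ and socle $y$, and a module $M''$ with top $y$ and socle $z$. By the upper bound, their factors lie on the unique shortest paths from $x$ to $y$ and from $y$ to $z$. Apart from $y$, the factors of $M'$ are supported in $Z'$ but not in $Z''$, and those of $M''$ are supported in $Z''$ but not in $Z'$.

Hence the restriction of $M'$ to $V\setminus Z''$ and that of $M''$ to $V\setminus Z'$ both equal $y$ on the overlap. They glue to an equivariant module on $V\setminus(Z'\cap Z'')$. Any submodule of it that has the factor $x$ has the factor $y$, and therefore the factor $z$. Let $M$ be its direct image on $V$. Then $Ae_xM$ has the factor $z$, so $c(x,z)\neq0$.

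This proves the formula for $c$, and shows that $\dim B\leq\dim A$. It also shows that every shortest path on a sheet is nonzero in $A$. The relations (1) hold in $A$, because $c(x,x)=1$ and the ends of the paths (a)--(d) share no sheet.

Finally, rescale the arrows of each grid so that they map to the elements $E_{xy}$ of Proposition \ref{prop:semi}(3). For $x,z$ in a grid, the space $e_zAe_x$ maps isomorphically onto $\C E_{zx}$. An allowed path from $x$ to $z$ is nonzero, so it maps to $E_{zx}$. Thus the relations (2) hold as well. We obtain a surjection $B\to A$, which is an isomorphism by dimension.
\end{proof}

\subsection{The cases $n>m$ and $m=4$}

\begin{corollary}\label{cor:stable}
Fix $K$ and let $n>m$. Then $\opmod_G(\D_V)$ is independent of $n$, and its only relations are the $2$-cycles. It has finite representation type unless $K=\SO_m$ with $m\geq6$ even. In that case it has infinite representation type.
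\end{corollary}

\begin{proof}
For $n>m$ every simple has a label $P$ or $T$, and $\Gamma$ does not depend on $n$. Each component with an edge is a tree and a sheet. The components are all chains, unless $K=\SO_m$ with $m\geq6$ even, and chains have finite type by \cite[Theorem 2.13]{LW}.

In the excluded case $T(2,2)$ has three neighbors. Given three complete flags $F^i_1\subset F^i_2\subset\C^3$, place $\C^3$ at $T(2,2)$ and $F^i_1\oplus\C^3/F^i_2$ at the $i$-th neighbor, with the natural maps. All $2$-cycles vanish, and the representation determines the triple of flags up to $\operatorname{PGL}_3$. Triples of flags form a variety of dimension $9$, so there are infinitely many isomorphism classes of this dimension vector.
\end{proof}

\begin{remark}
For $K=\SO_4$, the category studied in \cite{LP} is the direct summand of $\opmod_G(\D_V)$ on which $(-1,-1)\in G$ acts trivially. For $n=3$, in the notation of that paper, the grid $Q(4,0)$, $Q(2,0)$, $Q(2,2)$, $Q(0,2)$, $Q(0,4)$ is $D_8,D_7,D_6',D_1,D_0$. Its tail $T(0,0)$ consists of $D_3$ and $D_4$. The vertices $H(3,1)$, $T(1,1)$, $H'(1,3)$ are $D_6,D_5,D_2$. The relations listed in \cite[Theorem 4.1]{LP} are the $2$-cycles and the paths (a)--(d) of Lemma \ref{lem:zero}, with their reversals and mirror images. The quivers of \cite{LP} for $n=4$ and $n\geq5$ are obtained in the same way.
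\end{remark}

\end{document}
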